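# A short proof of the characterization of Choquet–Deny groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berendschot, Chakraborty, Donvil, Kim and Klisse proved that a discrete measured groupoid is Choquet–Deny if and only if almost every orbit is finite and almost every isotropy group is Choquet–Deny. We give a short direct proof. It uses neither the classification of Choquet–Deny groups nor the theory of amenable equivalence relations. On infinite orbits we write down a non-Liouville walk explicitly. On finite orbits we obtain one from the definition of a non-Choquet–Deny group by a measurable choice.

## 1. Introduction

### Definitions

Let $\mathcal G$ be a discrete Borel groupoid with unit space $X$, source map $s$ and target map $t$. Thus $\mathcal G$ is a standard Borel space, the structure maps are Borel, and $s$ and $t$ have countable fibers. The product $gh$ is defined when $s(g)=t(h)$. For $x\in X$ write
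$$
\mathcal G^x=t^{-1}(x),\qquad [x]=s(\mathcal G^x),\qquad \Gamma_x=\{g\in\mathcal G^x: s(g)=x\}
$$
for the fiber, the orbit and the isotropy group of $x$. A *discrete measured groupoid* is such a groupoid together with a quasi-invariant $\sigma$-finite Borel measure $\mu$ on $X$.

A *kernel* is a Borel function $p:\mathcal G\to[0,1]$ with $\sum_{h\in\mathcal G^x}p(h)=1$ for every $x$. Kernels are the same thing as the invariant Markov operators $P$ of [1, 6]; in the notation of [1], $p(h)=d_{t(h)}P(h)$. A kernel is *non-degenerate* if every arrow is a product $h_1\cdots h_n$ with $n\ge1$ and all $p(h_i)>0$. In particular, strictly positive kernels are non-degenerate.

A kernel defines a Markov chain $(Z_n)$ on each fiber $\mathcal G^x$, which moves from $g$ to $gh$ with probability $p(h)$ for $h\in\mathcal G^{s(g)}$. We write $\mathbb P_g$ and $\mathbb E_g$ for probability and expectation when $Z_0=g$. A function $f$ on $\mathcal G^x$ is *harmonic* if
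$$
f(g)=\sum_{h\in\mathcal G^{s(g)}}p(h)f(gh)\qquad\text{for all }g\in\mathcal G^x .
$$
The kernel is *Liouville at $x$* if every bounded harmonic function on $\mathcal G^x$ is constant. By taking real and imaginary parts, it suffices to consider real functions.

The measured groupoid $(\mathcal G,\mu)$ is *Choquet–Deny* if every non-degenerate kernel is Liouville at $\mu$-almost every point. When $X$ is a single point, this is the usual notion for a countable group.

### Previous results

Kaimanovich [6] introduced the Liouville property for groupoids. Jaworski [4] and Frisch, Hartman, Tamuz and Vahidi Ferdowsi [3] showed that a countable group is Choquet–Deny exactly when it has no non-trivial icc quotient. The theorem we reprove is the following.

**Theorem A** (Berendschot–Chakraborty–Donvil–Kim–Klisse [1]). *A discrete measured groupoid $(\mathcal G,\mu)$ is Choquet–Deny if and only if, for $\mu$-almost every $x$, the orbit $[x]$ is finite and the group $\Gamma_x$ is Choquet–Deny.*

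The proof in [1] is the only earlier one I know. Most of it concerns the necessity of the two conditions.

- To exclude infinite orbits, it uses amenability, the Connes–Feldman–Weiss theorem [2], ergodic decomposition and the stability of hyperfinite relations [5]. These realize the orbit relation by free actions of $S_\infty$ or $S_\infty\times\mathbb Z$, to which [3] applies.
- To treat isotropy, it splits the groupoid as a semidirect product and builds a transfinite FC-central series for measured fields of groups. It then repeats the construction of [3] in a Borel way.

### What is new

We give a new proof of necessity that uses none of these ingredients. It also yields a slightly sharper statement. Call $x\in X$ *good* if $[x]$ is finite and $\Gamma_x$ is Choquet–Deny, and *bad* otherwise.

**Theorem B.** *Let $\mathcal G$ be a discrete Borel groupoid, and let $\mu$ be any $\sigma$-finite Borel measure on $X$.*

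1. *There is a strictly positive kernel that is not Liouville at any point with infinite orbit, and that fails to be Liouville at $\mu$-almost every bad point.*
2. *Every non-degenerate kernel is Liouville at every good point.*

Theorem A follows at once. If $(\mathcal G,\mu)$ is Choquet–Deny, the kernel in (1) is Liouville almost everywhere, so the bad points form a null set. The converse is (2).

Part (1) needs no quasi-invariance, and on infinite orbits it has no exceptional null set. It is proved in Sections 3 and 4. Part (2) is the classical induced-walk argument, used in [1] following [8]. We include it in Section 5 and claim no novelty for it.

## 2. Two standard tools

Besides elementary facts about Markov chains and standard Borel spaces, we use two textbook theorems about Borel sets. Let $\mathbb N=\{0,1,2,\dots\}$.

**Enumeration** (Lusin–Novikov [7, Theorem 18.10]). *If $\pi:Y\to X$ is a Borel surjection of standard Borel spaces with countable fibers, then there are Borel maps $e_n:X\to Y$ with $\pi^{-1}(x)=\{e_n(x):n\in\mathbb N\}$ for all $x$.*

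**Measurable choice** (Jankov–von Neumann [7, Theorems 18.1 and 21.10]). *Let $X,Y$ be standard Borel spaces, let $W\subseteq X\times Y$ be Borel with projection $B\subseteq X$, and let $\lambda$ be a finite Borel measure on $X$. Then there are a Borel set $D\subseteq B$, with $B\setminus D$ a $\lambda$-null set, and a Borel map $D\to Y$ whose graph lies in $W$.*

We regard $X$ as a Borel subset of $[0,1]$, and we replace $\mu$ by an equivalent finite measure. Apply the enumeration theorem to $t$, and fix Borel maps $e_n$ with
$$
\mathcal G^x=\{e_0(x),e_1(x),\dots\}.
$$
The *first* arrow of $\mathcal G^x$ satisfying a Borel condition then depends on $x$ in a Borel way. So does the cardinality of $[x]\cap A$ for Borel $A\subseteq X$: count the points $s(e_n(x))$ in $A$, skipping repetitions. In particular, the sets $X_\infty$ and $X_{\rm fin}$ of points with infinite and finite orbit are Borel. The formula
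$$
q(g)=\sum_{n:\ e_n(t(g))=g}2^{-n-1}
$$
defines a strictly positive kernel.

The walk on $\mathcal G^x$ uses the values of $p$ only on arrows with target in $[x]$. We may therefore construct the kernel of Theorem B(1) separately over $X_\infty$ and over $X_{\rm fin}$.

## 3. Infinite orbits

We divide each infinite orbit into levels $0,1,2,\dots$ and let the walk climb two levels at a time, up to a summable error. The walk is then likely to keep the parity of its starting level forever.

**Lemma.** *There is a Borel map $\ell:X_\infty\to\mathbb N$ that maps every infinite orbit onto $\mathbb N$.*

This is a form of the marker lemma of Slaman and Steel [9], and the proof is a version of the usual one.

*Proof.* For $x\in X_\infty$ let
$$
w(x)=\sup\{\theta\in\mathbb Q:\ [x]\cap[\theta,\infty)\text{ is infinite}\}.
$$
This is the largest accumulation point of $[x]$ in $[0,1]$. The function $w$ is Borel and constant on orbits. Put $d(x)=\lfloor 1/|x-w(x)|\rfloor$ if $x\neq w(x)$, and $d(x)=0$ otherwise. Then $d([x])$ is an infinite subset of $\mathbb N$. Number its elements in increasing order, that is, set
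$$
\ell(x)=\#\{k\in d([x]): k<d(x)\}.
$$
This function is Borel and maps $[x]$ onto $\mathbb N$. ∎

For $x\in X_\infty$, let $u(x)$ be the first arrow of $\mathcal G^x$ whose source has level $\ell(x)+2$. Put $\varepsilon(x)=4^{-\ell(x)-1}$, and define a strictly positive kernel over $X_\infty$ by
$$
p(h)=(1-\varepsilon(x))\,\mathbf 1_{\{h=u(x)\}}+\varepsilon(x)\,q(h),\qquad h\in\mathcal G^x .
$$

Fix $x\in X_\infty$. For $g\in\mathcal G^x$ let
$$
f(g)=\mathbb P_g\big(\ell(s(Z_n))\text{ is even for all sufficiently large }n\big).
$$
This event is unchanged by shifting time, so the bounded function $f$ is harmonic by the Markov property.

Suppose $\ell(s(g))=k$. The probability that the walk from $g$ satisfies $Z_{n+1}=Z_n\,u(s(Z_n))$ for every $n$ is at least
$$
\prod_{n\ge0}\big(1-4^{-(k+2n)-1}\big)\ \ge\ 1-\sum_{j\ge1}4^{-j}\ =\ \frac23 .
$$
On this event $\ell(s(Z_n))=k+2n$ for all $n$. Hence $f(g)\ge 2/3$ if $k$ is even, and $f(g)\le 1/3$ if $k$ is odd. Both cases occur in $\mathcal G^x$, by the lemma. So $p$ is not Liouville at $x$.

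## 4. Finite orbits with non-Choquet–Deny isotropy

Let $B$ be the set of $x\in X$ for which $\Gamma_x$ is not Choquet–Deny. By definition, each such group carries a non-degenerate measure with a non-constant bounded harmonic function. We choose these measurably and then spread them over the finite orbits.

### Choosing the measures

Put $\gamma_i(x)=e_i(x)$ if $e_i(x)\in\Gamma_x$, and $\gamma_i(x)=x$ otherwise, so that $\Gamma_x=\{\gamma_i(x):i\in\mathbb N\}$. Let $m(x,i,j)$ be the least $k$ with $\gamma_k(x)=\gamma_i(x)\gamma_j(x)$. These functions of $x$ are Borel. Hence the conditions
$$
\sum_j a_j=1,\qquad b\text{ is not constant},\qquad b_i=\sum_j a_j\,b_{m(x,i,j)}\ \text{ for all }i \tag{$*$}
$$
define a Borel set $W$ of triples $(x,a,b)\in X\times(0,1]^{\mathbb N}\times[0,1]^{\mathbb N}$. We check that its projection to $X$ is $B$.

Let $(x,a,b)\in W$. The last sum in $(*)$ depends on $i$ only through $\gamma_i(x)$, so we can define
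$$
\nu=\sum_j a_j\,\delta_{\gamma_j(x)},\qquad f(\gamma_i(x))=b_i . \tag{$**$}
$$
Then $\nu$ is a probability measure of full support on $\Gamma_x$, and $f$ is bounded, non-constant and $\nu$-harmonic. Thus $x\in B$.

Conversely, let $x\in B$. Take a non-degenerate probability measure $\nu$ on $\Gamma_x$ and a non-constant bounded $\nu$-harmonic function $f$, rescaled to take values in $[0,1]$. Replace $\nu$ by $\sum_{n\ge1}2^{-n}\nu^{*n}$. This measure has full support, and $f$ is still harmonic for it. Split each mass $\nu(\gamma)$ into positive parts $a_j$, one for each index $j$ with $\gamma_j(x)=\gamma$, and put $b_i=f(\gamma_i(x))$. Then $(x,a,b)\in W$.

Now define the Borel map $r:X_{\rm fin}\to X$ by $r(x)=\min\,[x]$. Apply measurable choice to $W$ and the measure $\lambda=r_*(\mu|_{X_{\rm fin}})$. We obtain a Borel set $D\subseteq B$ and a Borel map $y\mapsto(a(y),b(y))$ on $D$ with $(y,a(y),b(y))\in W$. Let $\nu_y$ and $f_y$ be the corresponding measure and function given by $(**)$.

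The set $E=r^{-1}(D)$ is a Borel union of finite orbits. If $x\in X_{\rm fin}$ is bad, then $r(x)\in B$, because isotropy groups in the same orbit are isomorphic. Since $r^{-1}(B\setminus D)$ is $\mu$-null, $E$ contains almost every bad point of $X_{\rm fin}$.

### Spreading them over the orbits

For $z\in E$, let $c(z)$ be the first arrow of $\mathcal G^z$ with source $r(z)$. For arrows $g$ with target in $E$, define
$$
\rho(g)=c(t(g))^{-1}\,g\,c(s(g))\ \in\ \Gamma_{r(t(g))}.
$$
This is the standard homomorphism onto the isotropy groups of a transversal, a version of which also appears in [1]. It is Borel and satisfies $\rho(gh)=\rho(g)\rho(h)$. For $x\in E$ and $y=r(x)$, the map
$$
\mathcal G^x\to\Gamma_y\times[y],\qquad g\mapsto(\rho(g),s(g))
$$
is a bijection, with inverse $(\gamma,z)\mapsto c(x)\,\gamma\,c(z)^{-1}$. So each element of $\Gamma_y$ has exactly $\#[y]$ preimages in $\mathcal G^x$ under $\rho$. Therefore
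$$
p(h)=\frac{\nu_y(\rho(h))}{\#[y]},\qquad y=r(t(h)),
$$
is strictly positive and sums to $1$ on each fiber over $E$. It is Borel by $(**)$, so it is a kernel over $E$.

Fix $x\in E$ and put $y=r(x)$. The function $f_y\circ\rho$ on $\mathcal G^x$ is bounded, and it is non-constant because $\rho(\mathcal G^x)=\Gamma_y$. It is harmonic, since for $g\in\mathcal G^x$,
$$
\sum_{h\in\mathcal G^{s(g)}}p(h)\,f_y(\rho(gh))
=\sum_{\gamma\in\Gamma_y}\nu_y(\gamma)\,f_y(\rho(g)\gamma)
=f_y(\rho(g)).
$$
So $p$ is not Liouville at $x$.

Finally, put $p=q$ over $X_{\rm fin}\setminus E$. Together with Section 3, this proves Theorem B(1). ∎

## 5. Good points

Let $p$ be non-degenerate, let $x$ be good, and let $f$ be a bounded harmonic function on $\mathcal G^x$.

The law of the next step of the walk depends only on $s(Z_n)$, so $(s(Z_n))$ is a Markov chain on the finite set $[x]$. It is irreducible because $p$ is non-degenerate. Hence
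$$
T=\inf\{n\ge1: s(Z_n)=x\}=\inf\{n\ge1: Z_n\in\Gamma_x\}
$$
is almost surely finite from every starting point. Optional stopping for the bounded martingale $f(Z_n)$ gives
$$
f(g)=\mathbb E_g\,f(Z_T)\qquad\text{for all }g\in\mathcal G^x. \tag{$\dagger$}
$$

Let $\nu$ be the law of $Z_T$ for the walk started at the unit $x$. Left multiplication by $\gamma\in\Gamma_x$ carries this walk to the walk started at $\gamma$, and it does not change $T$. So $(\dagger)$ gives
$$
f(\gamma)=\sum_{\eta\in\Gamma_x}\nu(\eta)f(\gamma\eta),
$$
that is, $f|_{\Gamma_x}$ is $\nu$-harmonic.

The measure $\nu$ is non-degenerate. Indeed, write $\gamma\in\Gamma_x$ as $h_1\cdots h_n$ with all $p(h_i)>0$, and cut this word after each letter with source $x$. Each block is a sequence of steps that the walk from $x$ follows up to time $T$ with positive probability. The product of each block therefore lies in the support of $\nu$.

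Since $\Gamma_x$ is Choquet–Deny, $f$ is constant on $\Gamma_x$. By $(\dagger)$ it is constant on $\mathcal G^x$. This proves Theorem B(2), and with it Theorem A. ∎
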